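# Bounding the mixed two-species Mott-insulator phase in an optical lattice at arbitrary tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the ground state of two lattice-trapped bosonic species has one atom of each species per site, the precursor of an array of dipolar molecules. Let $U_1\ge U_2$ be the intraspecies repulsions and $W$ the interspecies repulsion. We prove that a single threshold $W_c<\sqrt{2U_1U_2}$ governs the full Bose-Hubbard model. For $W>W_c$, no choice of tunneling rates gives a pair filling above $W_c/W$. For $W<W_c$, the filling tends to one in a deep lattice. For $W<W_c-U_2$, a frozen first species is exactly uniform at every tunneling rate of the second, whether superfluid or insulating. The margin $U_2$ is optimal, and we locate the boundary inside it exactly as $U_1/U_2\to\infty$. For $^{87}$Rb-$^{41}$K, more than half of each lattice-frequency window proposed by Moore and Sadeghpour is excluded at every tunneling rate.

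---

An experiment on RbCs has produced heteronuclear molecules on more than 30% of the sites of an optical lattice [1]. Cesium was first frozen into a Mott insulator (MI). A rubidium superfluid (SF) was then moved onto it, with the interspecies interaction nulled near a Feshbach resonance, and was frozen in turn. The strategy goes back to Jaksch and coworkers [2] and to its two-species extensions [3,4]. The required "mixed" insulator, with one atom of each species per site, remains difficult to prepare [5].

Moore and Sadeghpour [3] asked when this state survives a strong interspecies repulsion. They set the tunneling to zero and compared it with a "separated" state having two like atoms per site, which gave the condition $W<(U_1+U_2)/2$. They then proposed to meet this condition in a $^{87}$Rb-$^{41}$K mixture by tuning the lattice light close to one atomic resonance, so that $U_1\gg U_2$.

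In this Letter we treat the problem at arbitrary tunneling, with no mean-field approximation and no restriction on the occupation numbers. We first show that tunneling can never extend the range of $W$ in which a nearly perfect array exists. We then show that the tunneling of the more weakly repulsive species, however large, lowers the demixing threshold of a frozen partner by at most $U_2$. This covers the hybrid SF-MI regime that Ref. [3] anticipated but did not analyze.

Ozaki and Nikuni [6] derived zero-tunneling coexistence conditions for general occupations. Their Eq. (11) contains the expression minimized in our Eq. (3), so the zero-tunneling value of $W_c$ is not new. Finite tunneling has been studied by mean-field and variational methods [4,6,7], by quantum Monte Carlo [8], and, for equal masses and self-interactions, by perturbation theory and the density-matrix renormalization group [9]. Rigorous work covers weakly tunneling insulators [10,11] and the segregation of fermions from immobile particles [12]. To our knowledge, bounds on the mixed phase of unequal bosonic species that hold at all tunneling rates have not been given before.

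We use the single-band model of Ref. [3] on a periodic cubic lattice of side $L\ge3$ in $d$ dimensions. There are $N=L^d$ sites, $z=2d$ neighbors per site, and $N$ atoms of each species. The Hamiltonian is

$$
\hat H=\hat H_1+\hat H_2+W\sum_x\hat n_{1x}\hat n_{2x},\tag{1}
$$

$$
\hat H_i=t_i\sum_{\langle xy\rangle}(\hat c_{ix}-\hat c_{iy})^\dagger(\hat c_{ix}-\hat c_{iy})+\frac{U_i}{2}\sum_x\hat n_{ix}(\hat n_{ix}-1),\tag{2}
$$

with $t_i\ge0$, $W\ge0$ and $U_1\ge U_2>0$. The kinetic term equals $t_i(zN-\hat T_i)$, where $\hat T_i=\sum_{\langle xy\rangle}(\hat c^\dagger_{ix}\hat c_{iy}+{\rm h.c.})$ is the usual hopping operator.

We write $E$ for the ground-state energy of $\hat H$, and $E_i(M)$ for that of $\hat H_i$ with $M$ atoms. In any ground state of $\hat H$, let $f$ be the mean fraction of sites holding exactly one atom of each species. Let $h_i$ be the mean fraction holding no atom of species $i$. The threshold is

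$$
W_c=\min_{q=1,2,\dots}\left[\frac{U_1}{q}+\frac{(q-1)U_2}{2}\right].\tag{3}
$$

The minimum is attained at an integer $m\ge2$ satisfying $m(m-1)\le 2U_1/U_2\le m(m+1)$. Thus $W_c$ equals the arithmetic mean of Ref. [3] only when $U_1\le3U_2$. As a function of $U_1$, it interpolates linearly between the values $qU_2$ at $U_1=q(q+1)U_2/2$. Concavity of the square root therefore gives $W_c<\sqrt{2U_1U_2}$.

We also need two properties of species 2 alone. The first is its zero-tunneling pressure,

$$
P(s)=\max_{q=0,1,\dots}\left[sq-\tfrac12U_2\,q(q-1)\right].\tag{4}
$$

By Eq. (3), $P(s)<U_1$ exactly when $s<W_c$. The second is its energy density $\varepsilon(\rho)=\lim_{L\to\infty}E_2(\rho N)/N$. By the standard subadditivity argument [13], this limit exists locally uniformly, is convex, and is the same for macroscopic slabs with open ends. Let $\lambda$ be the left derivative of $\varepsilon$ at $\rho=1$. It is the chemical potential measured from the band bottom, taken at the lower edge of the lobe if species 2 is insulating. We show below that $0\le\lambda\le U_2$.

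Our three results are as follows.

**(I)** *If $W>W_c$, then for all $t_1,t_2\ge0$,*

$$
\limsup_{L\to\infty}f\le\min\left\{\frac{W_c}{W},\ \frac{z(t_1+t_2)}{W-W_c}\right\}.\tag{5}
$$

*If $W<W_c$ and $\Delta_i\equiv(1-W/W_c)U_i-6zt_i>0$ for both species, then for every $L$,*

$$
1-f\le\frac{16z}{\min(\Delta_1,\Delta_2)}\left(\frac{t_1^2}{\Delta_1}+\frac{t_2^2}{\Delta_2}\right).\tag{6}
$$

*For $W<W_c$ and small enough $t_1,t_2$, the ground state is also unique, with a gap independent of $L$.*

**(II)** *Let $W<W_c-U_2$, so that $D\equiv U_1-P(W+U_2)>0$. Let $t_2$ and $L$ be arbitrary. For $t_1=0$, the ground state is exactly the unit-filling Fock state of species 1 times the ground state of $\hat H_2$. For $6zt_1<D$,*

$$
h_1\le\frac{8z\,t_1^2}{(D-6zt_1)^2}.\tag{7}
$$

**(III)** *Let $t_1=0$, $m\ge3$, and*

$$
W_-=W_c-\lambda-\frac{U_2}{2(m-1)},\qquad
W_+=W_c-\lambda+\frac{2U_2}{m}+\sqrt{\frac{2zt_2U_2}{m}}.\tag{8}
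$$

*As $L\to\infty$, $h_1\to0$ if $W<W_-$, while $h_1$ stays bounded away from zero if $W>\min(W_c,W_+)$. At fixed $U_2$ and $t_2$, the demixing boundary is therefore $W_c-\lambda+o(1)$ as $U_1\to\infty$. Moreover $\lambda\to U_2$ as $t_2\to\infty$, so the margin $U_2$ in (II) cannot be replaced by $cU_2$ with any $c<1$.*

We begin with the interaction energy $e(p,q)$ of a site holding $p$ atoms of species 1 and $q$ of species 2. It can be written as

$$
e(p,q)=U_1(p-1)+W_c\,q+S(p,q)+(W-W_c)\,pq,\tag{9}
$$

$$
S(p,q)=\tfrac12U_1(p-1)(p-2)+\tfrac12U_2\,q(q-1)+W_c(p-1)q.
$$

For $p\ge1$ each term of $S$ is nonnegative, and for $p=0$ the inequality $S\ge0$ follows from Eq. (3). The first two terms of Eq. (9) sum over the lattice to $NW_c$.

The zeros of $S$ include $(1,1)$, $(1,0)$, $(2,0)$ and $(0,m)$. At zero tunneling and $W>W_c$, the mixed state thus loses to an arrangement with fractions $1/m$, $1/m$ and $1-2/m$ of the sites in the states $(0,m)$, $(2,0)$ and $(1,0)$. For $m\ge3$ this competitor lies outside the comparison made in Ref. [3].

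To prove Eq. (5), we build a version of this competitor that retains the quantum fluctuations of both species. We claim that

$$
E\le E_1(N)+E_2(N)+NW_c+O(N/L),\tag{10}
$$

with an error term independent of $W$.

Let $\psi(x_1,\dots,x_N)$ be the ground state of one species alone. It is unique and nonnegative, by the Perron-Frobenius theorem when $t_i>0$ and by inspection when $t_i=0$. It is therefore translation invariant, with $\langle\hat n_x\rangle=1$. Given any map $F$ of the lattice into itself, we move every atom from $x$ to $F(x)$ and define

$$
\psi_F(y_1,\dots,y_N)=\Bigg[\sum_{x_1\in F^{-1}(y_1)}\cdots\sum_{x_N\in F^{-1}(y_N)}\psi(x_1,\dots,x_N)^2\Bigg]^{1/2}.\tag{11}
$$

This state is normalized, symmetric and nonnegative.

Suppose that $F$ maps several disjoint bonds $(a_k,b_k)$ onto one bond $(u,v)$. Write $\langle\hat c_u^\dagger\hat c_v\rangle_F=N\sum_{\mathbf y}\psi_F(u,\mathbf y)\psi_F(v,\mathbf y)$, where $\mathbf y$ lists the other $N-1$ positions. The Cauchy-Schwarz inequality, applied to the sum over $k$ and over the preimages of $\mathbf y$, gives

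$$
\langle\hat c_u^\dagger\hat c_v\rangle_F\ge\sum_k\langle\hat c_{a_k}^\dagger\hat c_{b_k}\rangle_\psi .\tag{12}
$$

This is a lattice form of the convexity inequality of Ref. [14]. It says that stacking bonds loses no hopping energy. Bonds that receive no preimage have a nonnegative hopping expectation.

Now take $L\ge m^2$ and cut the lattice into consecutive slabs $A_1,A_2,\dots$ of width $\lfloor L/m\rfloor$, the last possibly thinner. There are at most $m+1$ slabs. Let $B$ be the complement of $A_1$.

For species 2, translate each slab into $A_1$. Then shift each by an independent, uniformly random lattice vector, wrapping around as if $A_1$ were a torus. For species 1, leave $B$ in place, translate $A_1$ into $B$, and shift it randomly within $B$ in the same way. The two species now occupy disjoint regions, so the $W$ term vanishes.

Only $O(N/L)$ bonds cross a cut or a wrap-around seam, and each contributed at most 2 to $\langle\hat T_i\rangle$. All other bonds are mapped onto bonds, and those with a common image are disjoint because they come from different slabs. By Eq. (12), the kinetic energy rises by at most $O(N/L)$.

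Atoms that are moved together keep their mutual interaction. Atoms from different pieces meet on a site with probability $1/|A_1|$ for species 2 and $1/|B|$ for species 1. The numbers $\hat N_k$ of atoms in the pieces have a fixed sum, and their means equal the sizes of the pieces. Hence

$$
\sum_{j<k}\langle\hat N_j\hat N_k\rangle=\tfrac12\Big(N^2-\sum_k\langle\hat N_k^2\rangle\Big)\le\tfrac12\Big(N^2-\sum_k\langle\hat N_k\rangle^2\Big).
$$

Averaged over the shifts, the added interaction energy is at most $U_1|A_1|\le NU_1/m$ for species 1. For species 2 it is at most

$$
U_2\,\frac{N^2-m|A_1|^2}{2|A_1|}=\frac{N(m-1)U_2}{2}+O(N/L).
$$

Some choice of shifts does at least as well as the average, which proves Eq. (10).

To finish, note that $Nf\le\sum_x\langle\hat n_{1x}\hat n_{2x}\rangle$. Equation (1) then gives $E\ge E_1(N)+E_2(N)+NWf$, and comparison with Eq. (10) yields the first bound in Eq. (5). Equation (9) and the positivity of the kinetic energy give $E\ge NW_c+N(W-W_c)f$. Since a Fock state shows that $E_i(N)\le zt_iN$, the second bound follows as well.

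For the converse we need to bound the hopping energy by the density of empty sites. Consider one species and drop its index. The number of surplus atoms, $\sum_x\max(n_x-1,0)$, equals the number of empty sites. Hence

$$
\sum_x\tfrac12n_x(n_x-1)\ge\#\{\text{empty sites}\},\qquad 1-f\le2(h_1+h_2).\tag{13}
$$

Split $\hat c=\hat C^\dagger+\hat G$, with $\hat C=|1\rangle\langle0|$ and $\hat G=\sum_{n\ge2}\sqrt n\,|n-1\rangle\langle n|$. Then $\sum_x\langle\hat C_x^\dagger\hat C_x\rangle=Nh$. Since $n\le2(n-1)$ for $n\ge2$, we also have $\sum_x\langle\hat G_x^\dagger\hat G_x\rangle\le2Nh$. The terms $\hat C_y^\dagger\hat C_x$ and $\hat G_x^\dagger\hat G_y$ therefore contribute at most $3zNh$ to $\langle\hat T\rangle$.

The remaining terms are $2\,{\rm Re}\sum_x\langle\hat J_x\hat C_x\rangle$, where $\hat J_x$ is the sum of $\hat G_y$ over the neighbors of $x$. Using $\hat G\hat G^\dagger\le\hat n+1$, we find $\sum_x\langle\hat J_x\hat J_x^\dagger\rangle\le2zN+2z^2Nh$. By the Cauchy-Schwarz inequality these terms are at most $2N\sqrt{h(2z+2z^2h)}$. Since $3+\sqrt8<6$, every $N$-atom state obeys

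$$
\langle\hat T\rangle\le N\left(6zh+\sqrt{8zh}\right).\tag{14}
$$

Now let $\theta=W/W_c<1$. The function $e(p,q)$ is $\theta$ times its value at $W=W_c$ plus $1-\theta$ times its value at $W=0$. By Eqs. (9) and (13), the total interaction energy is at least $NW+(1-\theta)N(U_1h_1+U_2h_2)$. The mixed Fock state gives $E\le NW+z(t_1+t_2)N$. Combining these with Eq. (14),

$$
\sum_i\Delta_ih_i\le\sqrt{8z}\sum_it_i\sqrt{h_i}\le\Big(8z\sum_i\frac{t_i^2}{\Delta_i}\Big)^{1/2}\Big(\sum_i\Delta_ih_i\Big)^{1/2}.
$$

Together with Eq. (13), this proves Eq. (6).

The gap follows from Theorem 1 of Yarotsky [11]. That theorem concerns translation-invariant, finite-range Hamiltonians $\sum_x(k_x+\phi_x)$ on periodic cubes, with possibly infinite-dimensional site spaces. Each $k_x$ is diagonal in a product basis, annihilates a fixed product vector, and is at least 1 on its orthogonal complement. The perturbation satisfies $|\langle\phi_x\rangle|\le\alpha\langle k_x\rangle+\beta$ in normalized states. If $\alpha$ and $\beta$ are below constants depending only on the dimension and the range, the ground state is unique and has a volume-independent gap.

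In our case $e(p,q)$ differs by a constant and chemical-potential terms from

$$
\theta S(p,q)+\tfrac12(1-\theta)\left[U_1(p-1)^2+U_2(q-1)^2\right],
$$

which vanishes only at $(1,1)$. We take $k_x$ proportional to the sum of this expression over $x$ and its $d$ forward neighbors. Each bond term lies between $0$ and $2t_i(\hat n_{ix}+\hat n_{iy})$, and $n\le1+(n-1)^2$. The hypotheses thus hold in Fock space for small $t_1,t_2$. The gap stays open as the tunneling is switched on, so by continuity the ground state keeps $N$ atoms of each species. This completes the proof of (I).

We turn to (II) and (III), where $t_2$ need not be small. A site vacated by species 1 is a well of depth $W$ for species 2. We must bound the energy gained from an arbitrary set of such wells. The bound must be relative to the unknown energy $E_2(N)$ and have no error proportional to the volume.

Suppose that, for some $0\le\kappa\le U_2$ and $\delta\ge0$,

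$$
E_2(M)\ge E_2(N)-\kappa(N-M)-\delta\qquad(0\le M\le N).\tag{15}
$$

We claim that for every set of sites $X$, in the $N$-atom sector,

$$
\hat H_2-W\sum_{x\in X}\hat n_{2x}\ge E_2(N)-\delta-|X|\,\Phi_\kappa,\qquad
\Phi_\kappa=P(W+\kappa)+\frac{U_2^2-\kappa^2}{2U_2}.\tag{16}
$$

The proof is a many-body version of the truncation argument familiar from the calculus of variations. Take any $N$-atom state of species 2, with densities $\rho_x=\langle\hat n_x\rangle$, and set $R=1+\kappa/U_2$. Pass each site through a beam splitter with vacuum in the other port and transmission $\eta_x=\min(1,R/\rho_x)$, and discard the reflected atoms. The output is a mixed state with at most $N$ atoms. Its moments follow from

$$
\langle\hat c_x^\dagger\hat c_y\rangle\to\sqrt{\eta_x\eta_y}\,\langle\hat c_x^\dagger\hat c_y\rangle,\qquad
\langle\hat n_x(\hat n_x-1)\rangle\to\eta_x^2\langle\hat n_x(\hat n_x-1)\rangle .
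$$

The kinetic energy of a bond is $t_2$ times

$$
\left(\sqrt{\rho_x}-\sqrt{\rho_y}\right)^2+2\left(\sqrt{\rho_x\rho_y}-{\rm Re}\langle\hat c_x^\dagger\hat c_y\rangle\right).\tag{17}
$$

The first term cannot increase when both densities are capped at $R$. The second is nonnegative and is multiplied by $\sqrt{\eta_x\eta_y}\le1$. The operation therefore never raises the kinetic energy, which is why $t_2$ drops out of the bound.

Let $\gamma(\rho)$ be the linear interpolation of $q(q-1)$ between integers. It is convex, so $\langle\hat n_x(\hat n_x-1)\rangle\ge\gamma(\rho_x)$. It also satisfies $\rho(\rho-1)\le\gamma(\rho)\le\rho^2$ and $s\rho-\frac12U_2\gamma(\rho)\le P(s)$. Applying Eq. (15) to each number sector of the output, we find for the original state

$$
\langle\hat H_2\rangle\ge E_2(N)-\delta+\sum_xb(\rho_x),\qquad
b(\rho)=\tfrac12U_2(1-\eta^2)\gamma(\rho)-\kappa(1-\eta)\rho,\tag{18}
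$$

where $\eta=\min(1,R/\rho)$.

For $\rho\le R$ we have $b=0$. For $\rho>R$,

$$
b(\rho)\ge(1-\eta)\rho\left[\tfrac12U_2\Big(1+\frac R\rho\Big)(\rho-1)-\kappa\right]\ge0,
$$

because the bracket increases with $\rho$ and vanishes at $\rho=R$. Sites outside $X$ may therefore be dropped from the sum. For a site in $X$ with $\rho\ge R$,

$$
\begin{aligned}
W\rho-b(\rho)&=\left[(W+\kappa)\rho-\tfrac12U_2\gamma(\rho)\right]+\tfrac12U_2\eta^2\gamma(\rho)-\kappa R\\
&\le P(W+\kappa)+\tfrac12U_2R^2-\kappa R=\Phi_\kappa .
\end{aligned}
$$

For $\rho<R$ the left side is $W\rho\le WR$, which is bounded by the case $\rho=R$. This proves Eq. (16).

Now set $t_1=0$, so that the occupations of species 1 are conserved, and let $X$ be its set of empty sites. By Eq. (13) its self-interaction is at least $U_1|X|$. The interspecies term is at least $NW-W\sum_{x\in X}\hat n_{2x}$. Writing $\hat N_X$ for the operator that counts the empty sites, we obtain

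$$
\hat H\big|_{t_1=0}\ge NW+E_2(N)-\delta+(U_1-\Phi_\kappa)\hat N_X.\tag{19}
$$

It remains to verify Eq. (15). Add to the $M$-atom ground state one distinguishable atom in the zero-momentum orbital. This costs no kinetic energy and an interaction energy $U_2M/N$. The lowest state without any symmetry constraint is bosonic [15], so

$$
E_2(M+1)\le E_2(M)+U_2M/N.\tag{20}
$$

Equation (15) therefore holds on every finite lattice with $\kappa=U_2$ and $\delta=0$. For this choice $U_1-\Phi_\kappa=D$.

At $t_1=0$ the product state in (II) has energy exactly $NW+E_2(N)$. By Eq. (19), any state with an empty site lies higher when $D>0$. For $t_1>0$, the same product state gives $E\le NW+E_2(N)+zt_1N$. Equation (19) then implies $NDh_1\le t_1\langle\hat T_1\rangle$, and Eq. (14) gives Eq. (7). This proves (II).

For (III), Eq. (20) shows that $\lambda\le U_2$. Convexity, with $\varepsilon\ge\varepsilon(0)=0$, shows that $\lambda\ge0$. Convexity and uniform convergence also give Eq. (15) with $\kappa=\lambda$ and $\delta=o(N)$. By Eq. (19), $h_1\to0$ whenever $P(W+\lambda)+U_2/2<U_1$, that is, whenever

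$$
W+\lambda<\min_{q\ge1}\left[\frac{U_1-U_2/2}{q}+\frac{(q-1)U_2}{2}\right].
$$

Since $2U_1/U_2-1\ge(m-1)(m-2)$, this minimum is attained at some $q\ge m-1$. It is therefore at least $W_c-U_2/[2(m-1)]$, which gives the statement about $W_-$.

For the opposite direction, divide the lattice into three slabs. The first has a small volume fraction $v$ and holds only species 2, at density $m$. The second also has fraction $v$ and holds only species 1, with two atoms per site. The third holds one atom of species 1 per site, together with species 2 at density $(1-mv)/(1-2v)$. Relative to $W+\varepsilon(1)$, the energy per site of this state is

$$
v\left[U_1+\varepsilon(m)-2\varepsilon(1)-(m-2)\lambda-mW\right]+o(v).\tag{21}
$$

We bound $\varepsilon(m)$ with a product of single-site states $\sum_n\sqrt{\pi_n}\,|n\rangle$. Here $\pi_n$ is the binomial distribution with $m+s$ trials and mean $m$, for an integer $s\ge1$. Its variance is at most $s$. The variable $j=m+s-n$ has $\langle j\rangle=s$ and $\langle j^2\rangle\le s^2+s$. From the ratio $\pi_{n+1}/\pi_n$ and Hölder's inequality,

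$$
\langle\hat c\rangle^2=\frac ms\,\langle\sqrt j\,\rangle^2\ge\frac ms\,\frac{\langle j\rangle^3}{\langle j^2\rangle}\ge\frac{ms}{s+1}.
$$

The energy per site is thus at most $\frac12U_2[m(m-1)+s]+zt_2m/(s+1)$. A Fock state gives the same bound for $s=0$. Choosing $s=\lfloor\sqrt{2zt_2m/U_2}\rfloor$,

$$
\varepsilon(m)\le\tfrac12U_2\,m(m-1)+\sqrt{2zt_2U_2m}.\tag{22}
$$

Since $\varepsilon(1)\ge0$ and $\lambda\le U_2$, the bracket in Eq. (21) is negative for $W>W_+$. Then $E$ lies below $NW+E_2(N)$ by an amount proportional to $N$. The same is true for $W>W_c$, by Eq. (10) with $E_1(N)=0$. In both cases Eq. (19), with $\kappa=U_2$ and $\delta=0$, keeps $h_1$ away from zero.

Finally, let $t_2\to\infty$. Coherent states give $\varepsilon(\rho)\le U_2\rho^2/2$. For a lower bound, delete the nonnegative bond terms between cubes of $K$ sites. The lowest energy of $n$ atoms in a cube is at least $\frac12U_2(n^2/K-n)$, and it tends to the condensate value $U_2n(n-1)/2K$. After subtracting $U_2n$, only finitely many $n$ can be minimizers, so the limit commutes with the minimum over $n$. This gives

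$$
\liminf_{t_2\to\infty}\varepsilon(1)\ge U_2-\tfrac12U_2\left(1+\frac1{2K}\right)^2 .
$$

As $K$ is arbitrary, $\varepsilon(1)\to U_2/2$. For every $\rho<1$, convexity gives $\lambda\ge[\varepsilon(1)-\varepsilon(\rho)]/(1-\rho)$, so that $\liminf\lambda\ge U_2(1+\rho)/2$. Hence $\lambda\to U_2$, which completes the proof of (III).

We now apply these results to $^{87}$Rb-$^{41}$K. We keep the Gaussian orbitals, two-level polarizabilities and atomic data of Ref. [3], including the scattering lengths $99a_0$ (Rb), $60a_0$ (K) and $163a_0$ (Rb-K). Let $r$ be the ratio of the Rb and K oscillator lengths, and $\omega_L$ the lattice frequency. Equations (5) and (6) of that work give

$$
r^4=0.4956\left|\frac{\omega_L-\omega_{\rm Rb}}{\omega_L-\omega_{\rm K}}\right|,\qquad
\frac{U_{\rm Rb}}{U_{\rm K}}=\frac{0.7776}{r^3},\qquad
\frac{W}{U_{\rm K}}=1.9985\left(\frac{2}{1+r^2}\right)^{3/2}.\tag{23}
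$$

Species 1 is Rb just below the Rb resonance, and K just above the K resonance. In both regions $W/W_c$ and $W/(W_c-U_2)$ decrease as the resonance is approached. This follows by differentiating at fixed $m$ and using $U_1/m\ge(m-1)U_2/2$. Each condition therefore defines one window next to each resonance.

The edges of these windows solve algebraic equations in $r$ and are listed in Table I. The first row reproduces the boundaries quoted in Ref. [3] to within 6%.

**Table I.** Outer edges of the mixed-phase windows. Widths are detunings from the nearer resonance, in units of $\omega_{\rm K}-\omega_{\rm Rb}$.

| Condition | $r$ (red side) | Width (red side) | $r$ (blue side) | Width (blue side) |
|---|---|---|---|---|
| $W<(U_1+U_2)/2$, Ref. [3] | 0.473 | 0.112 | 1.92 | 0.0375 |
| $W<W_c$, result (I) | 0.393 | 0.051 | 2.49 | 0.0131 |
| $W<W_c-U_2$, result (II) | 0.340 | 0.028 | 2.81 | 0.0080 |

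The outer 55% of the proposed red window and the outer 65% of the blue window cannot yield a nearly perfect ground-state array at any tunneling rates. At the proposed edges, Eq. (5) limits $f$ to 0.80 and 0.75, respectively, and forces $f\to0$ in a deep lattice. At fixed lattice depth the spontaneous emission rate is inversely proportional to the detuning. It is therefore larger at the correct edges by factors of 2.2 and 2.9.

At the correct edges, the lattice depths of the two species in their own recoil units differ by a factor $r^{\mp4}\approx40$. Species 1 is thus effectively frozen while species 2 is still mobile, which is the setting of (II). Inside the windows of the last row, the ground state at $t_1=0$ has no demixing transition at any $t_2$. The SF-MI transition of species 2 is then exactly that of the pure gas.

In conclusion, we have shown that the two-species Bose-Hubbard ground state can approach perfect pair filling for $W<W_c$, and that no choice of tunneling rates allows this for $W>W_c$. We have also shown that a frozen insulator stays uniform across the whole SF-MI transition of its partner when $W<W_c-U_2$, and that this margin is optimal. These statements concern ground states of the single-band model. For $t_1>0$ and large $t_2$ we have bounded the density of defects but have not proved a gap. For finite $U_1/U_2$, the boundary between $W_c-U_2$ and $W_c$ is bracketed rather than determined. The loading dynamics, in particular the early stage in which species 1 is still superfluid, remains open.

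---

[1] L. Reichsöllner, A. Schindewolf, T. Takekoshi, R. Grimm, and H.-C. Nägerl, Phys. Rev. Lett. **118**, 073201 (2017).

[2] D. Jaksch, V. Venturi, J. I. Cirac, C. J. Williams, and P. Zoller, Phys. Rev. Lett. **89**, 040402 (2002).

[3] M. G. Moore and H. R. Sadeghpour, Phys. Rev. A **67**, 041603(R) (2003). Equation numbers and data refer to the 2002 preprint.

[4] B. Damski, L. Santos, E. Tiemann, M. Lewenstein, S. Kotochigova, P. Julienne, and P. Zoller, Phys. Rev. Lett. **90**, 110401 (2003).

[5] P. D. Gregory, J. M. Mortlock, D. K. Ruttley, and S. L. Cornish, arXiv:2607.25519.

[6] T. Ozaki and T. Nikuni, arXiv:1010.4371.

[7] E. Altman, W. Hofstetter, E. Demler, and M. D. Lukin, New J. Phys. **5**, 113 (2003); A. Isacsson, M.-C. Cha, K. Sengupta, and S. M. Girvin, Phys. Rev. B **72**, 184507 (2005).

[8] F. Lingua *et al.*, arXiv:1507.08877.

[9] F. Zhan and I. P. McCulloch, arXiv:1403.4650.

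[10] R. Fernández, J. Fröhlich, and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006).

[11] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[12] J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002); D. Ueltschi, arXiv:math-ph/0311049.

[13] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[14] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[15] E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, Basel, 2005).
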